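\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\F}{\mathop{\mathbf{F}}\nolimits}
\newcommand{\G}{\mathop{\mathbf{G}}\nolimits}
\newcommand{\X}{\mathop{\mathbf{X}}\nolimits}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\hyltl}{\mathrm{HyperLTL}}
\newcommand{\so}{\mathrm{Hyper^2LTL}}
\newcommand{\somm}{\mathrm{Hyper^2LTL_{mm}}}
\newcommand{\tsys}{\mathfrak{T}}
\newcommand{\traces}{\mathrm{Tr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\fam}{\mathrm{fam}}
\newcommand{\hyp}{\mathit{hyp}}
\newcommand{\ar}{\mathit{ar}}
\newcommand{\tr}{\mathit{tr}}
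\newcommand{\p}{\mathtt{p}}
\newcommand{\s}{\mathtt{s}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calY}{\mathcal{Y}}

\title{The Complexity of Second-order HyperLTL: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Frenkel, Regaud, and Zimmermann proved that satisfiability, finite-state satisfiability, and model-checking for second-order HyperLTL are polynomial-time equivalent to truth in third-order arithmetic, under standard as well as closed-world semantics. We give a short, self-contained proof of this theorem. It does not implement addition and multiplication by traces. All six lower bounds come from one reduction, which needs one atomic proposition and a fixed transition system with two vertices.

The same reduction also gives the lower bounds for the fragments that quantify only over minimal or only over maximal sets.
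\end{abstract}

\section{Introduction}

Hyperproperties~\cite{CS10} are requirements on the set of all executions of a system, such as the absence of information leaks. Many of them can be written in $\hyltl$~\cite{CFKMRS14}, which adds trace quantifiers to LTL. Others, common knowledge among them, call for quantifiers over sets of traces. Beutner et al.~\cite{BFFM23} added such quantifiers, obtaining the logic $\so$, and proved its model-checking problem $\Sigma^1_1$-hard.

The exact complexity was found by Frenkel, Regaud, and Zimmermann~\cite{FZ25,FRZ26}: satisfiability, finite-state satisfiability, and model-checking are all equivalent to truth in third-order arithmetic. The intuition is that positions are numbers, traces are sets of numbers, and sets of traces are sets of sets of numbers. To turn it into a lower bound, they build two special sets of traces. The first represents all subsets of $\nats$ and is obtained from a theorem on the cardinality of models. The second lists all instances of addition and multiplication and is axiomatized by a sentence imported from Fortin et al.~\cite[Lemma~5.5]{FKTZ25}.

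\subsection{Our Contributions}

We reprove the theorem without either construction, and without relying on any earlier result about hyperlogics.

The main change is to do the work in arithmetic, before any trace appears. A set of intervals is a binary relation. So third-order quantifiers allow definitions by recursion, and one formula, used twice, eliminates $+$ and $\cdot$. The remaining atoms translate directly into temporal logic. This translation is correct over incomplete models too, where it evaluates a sentence in the collection of those sets that the model happens to contain. We can therefore demand a complete model in arithmetic as well, by asking for zero, successors, and unions.

The first letter of each trace serves as a membership bit. This keeps all quantified sets of traces nonempty, which justifies the passage to prenex form. It also lets us take these sets minimal or maximal for a fixed guard, so that a few lines replace the separate construction of~\cite[Section~6]{FRZ26}. Our upper bound follows the original plan, shortened by a bijective coding of traces. Table~\ref{tab} compares the proofs. The results of~\cite{FRZ26} on the least fixed point fragment are separate theorems, and we do not treat them.

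\begin{table}[h]
\centering\small
\caption{The ingredients of the two proofs.}\label{tab}
\smallskip
\begin{tabular}{lll}
\toprule
 & In \cite{FRZ26} & Here\\
\midrule
$+$ and $\cdot$ & axiomatized by traces, citing \cite{FKTZ25} & eliminated (Lemma~\ref{lem:basic})\\
All subsets of $\nats$ & construction with three types of traces & closure under unions (Lemma~\ref{lem:full})\\
Propositions needed & nine & one\\
Minimal/maximal sets & second reduction, nested guards & same reduction, two short guards\\
Coding of traces & pairing function, validity checks & a bijection\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Outline}

Section~\ref{sec:prels} fixes the definitions. Section~\ref{sec:arith} contains two lemmas about arithmetic, and Section~\ref{sec:main} proves the theorem. Section~\ref{sec:mm} treats minimal and maximal sets. Section~\ref{sec:related} attributes the ideas we use, and Section~\ref{sec:conc} concludes.

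\section{Preliminaries}\label{sec:prels}

Let $\ap$ be a nonempty finite set of propositions. A \emph{trace} is a sequence $t=t(0)t(1)\cdots\in(2^\ap)^\omega$. A \emph{finite transition system} $\tsys$ is a finite nonempty directed graph in which every vertex has a successor, together with a set of initial vertices and a label $\lambda(v)\subseteq\ap$ for each vertex $v$. The set $\traces(\tsys)$ consists of the label sequences of the infinite paths that start in an initial vertex.

\subsection{\texorpdfstring{$\so$}{Second-order HyperLTL}}

With $\p\in\ap$, trace variables $\pi$, and second-order variables $X$, the syntax is
\begin{align*}
\phi &::= \exists X.\,\phi \mid \forall X.\,\phi \mid \exists\pi\in X.\,\phi \mid \forall\pi\in X.\,\phi \mid \psi, &
\psi &::= \p_\pi \mid \neg\psi \mid \psi\vee\psi \mid \X\psi \mid \psi\U\psi.
\end{align*}
We use the customary abbreviations, including $\F$ (eventually) and $\G$ (always). Two second-order variables $X_a$ and $X_d$ are reserved and never bound. A \emph{sentence} has no other free variables. The size of a formula counts repeated subformulas once.

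An assignment $\Pi$ maps trace variables to traces and second-order variables to sets of traces. Quantifier-free formulas are evaluated at positions $j\in\nats$. The atom $\p_\pi$ holds at $j$ if $\p\in\Pi(\pi)(j)$, and $\X\psi$ holds at $j$ if $\psi$ holds at $j+1$. The formula $\psi_1\U\psi_2$ holds at $j$ if $\psi_2$ holds at some $j'\ge j$ and $\psi_1$ holds at all $j''$ with $j\le j''<j'$. Evaluation starts at position $0$.

To evaluate a sentence over a set $T$ of traces, assign $T$ to $X_d$ and $(2^\ap)^\omega$ to $X_a$. The quantifiers $\exists\pi\in X$ and $\forall\pi\in X$ range over $\Pi(X)$. The quantifiers $\exists X$ and $\forall X$ range over the subsets of a set $W\supseteq T$ that we call the \emph{world}:
\begin{itemize}
\item Under \emph{standard semantics}, $W=(2^\ap)^\omega$.
\item Under \emph{closed-world semantics}, $W=T$, and $X_a$ may not occur.
\end{itemize}
We write $T\models\phi$ if $\phi$ evaluates to true, and $\tsys\models\phi$ for $\traces(\tsys)\models\phi$.

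\subsection{Problem Statement}

For either semantics, \emph{satisfiability} asks whether a given sentence $\phi$ has a model $T\models\phi$. \emph{Finite-state satisfiability} asks whether $\tsys\models\phi$ for some finite transition system $\tsys$. \emph{Model-checking} asks whether $\tsys\models\phi$ for given $\tsys$ and $\phi$. The set $\ap$ may be fixed or part of the input. All our reductions are many-one.

\subsection{Arithmetic}

Third-order arithmetic has \emph{number variables} $x,y,\ldots$ ranging over $\nats$, \emph{set variables} $A,B,\ldots$ ranging over $2^\nats$, and \emph{family variables} $\calY,\ldots$ ranging over the subsets of $2^\nats$. Its atoms are $t<t'$, $t\in A$, and $A\in\calY$, where $t,t'$ are terms built with $+$ and $\cdot$. Formulas are strings formed from atoms with $\neg$, $\vee$, and $\exists$. The other connectives, $\forall$, equality, $0$, and $1$ are definable, and we use them freely. \emph{Truth in third-order arithmetic} is the problem of deciding whether a given sentence is true.

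\section{Arithmetic without Addition and Multiplication}\label{sec:arith}

Call a formula \emph{basic} if it is built from the following five kinds of atoms, all regarded as primitive relations between variables:
\[
x=0,\qquad y=x+1,\qquad x<y,\qquad x\in A,\qquad A\in\calY .
\]

\begin{lem}\label{lem:basic}
From a sentence $\phi$ of third-order arithmetic one can compute in polynomial time a basic sentence $\phi^\circ$ with the same truth value.
\end{lem}

\begin{proof}
By naming every subterm with an existentially quantified variable, we may assume that $+$ and $\cdot$ occur only in the forms $x+y=z$ and $x\cdot y=z$. It suffices to define these two relations by fixed basic formulas.

Write $[u,v]=\set{w\in\nats\mid u\le w\le v}$. The statement $[u,v]\in\calY$ is expressed by the basic formula $\exists A.\,\big(A\in\calY\wedge\forall w.\,(w\in A\leftrightarrow(\neg(w<u)\wedge\neg(v<w)))\big)$. Let $f\colon\nats\to\nats$ satisfy $f(v)>v$ for all $v$. We claim that $z=f^y(a)$ if and only if
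\begin{equation}\label{eq:iter}
\forall\calY.\ \Big([0,a]\in\calY\ \wedge\ \forall u.\,\forall v.\,\big([u,v]\in\calY\rightarrow[u+1,f(v)]\in\calY\big)\Big)\rightarrow[y,z]\in\calY .
\end{equation}
By induction on $n$, every $\calY$ that satisfies the premise contains all intervals $[n,f^n(a)]$. So $z=f^y(a)$ implies~\eqref{eq:iter}. For the converse, let $\calY$ consist of exactly these intervals. They are nonempty, as $f^n(a)\ge n$, and a nonempty interval determines its endpoints. Hence $[u,v]\in\calY$ if and only if $v=f^u(a)$. Thus the premise holds, and the conclusion says $z=f^y(a)$.

If the graph of $f$ is defined by a basic formula, possibly with parameters, then \eqref{eq:iter} becomes basic after naming $0$, $u+1$, and $f(v)$ by variables. With $f(v)=v+1$ we obtain addition, since $x+y=f^y(x)$. Now the graph of $g(v)=v+x+1$ has a basic definition, and $x\cdot y=z$ is equivalent to $z+y=g^y(0)$.
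\end{proof}

A model of a $\so$ sentence need not represent every subset of $\nats$. So we also evaluate basic sentences in an arbitrary $D\subseteq2^\nats$. We write $D\models\chi$ if $\chi$ holds when number variables range over $\set{n\mid\set{n}\in D}$, set variables over $D$, and family variables over the subsets of $D$. The five atoms keep their meaning. For $D=2^\nats$ this is ordinary truth. Consider the basic sentence
\[
\alpha\ =\ (\exists x.\ x=0)\ \wedge\ (\forall x.\,\exists y.\ y=x+1)\ \wedge\ \forall\calY.\,\exists A.\,\forall x.\,\big(x\in A\leftrightarrow\exists B.\,(B\in\calY\wedge x\in B)\big).
\]

\begin{lem}\label{lem:full}
$D\models\alpha$ if and only if $D=2^\nats$.
\end{lem}

\begin{proof}
The first two conjuncts hold exactly if $D$ contains all singletons. In that case $x$ ranges over all of $\nats$, and the third conjunct says that the union of every subset of $D$ lies in $D$. Every subset of $\nats$ is a union of singletons.
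\end{proof}

\section{\texorpdfstring{The Complexity of $\so$}{The Complexity of Second-order HyperLTL}}\label{sec:main}

We can now prove the main theorem of~\cite[Sections~4 and~5]{FRZ26}. Its last sentence adds to the original statement.

\begin{thm}\label{thm:main}
Under both standard and closed-world semantics, $\so$ satisfiability, finite-state satisfiability, and model-checking are polynomial-time equivalent to truth in third-order arithmetic. The lower bounds hold for $X_a$-free sentences. They hold for every fixed $\ap$, even a singleton, and in the case of model-checking for a fixed transition system with two vertices.
\end{thm}

\subsection{Lower Bounds}\label{sec:lower}

Fix $\p\in\ap$ and either semantics. A trace $t$ is \emph{marked} if $\p\in t(0)$, and its \emph{value} is $\val(t)=\set{n\mid\p\in t(n+1)}$. For a set $S$ of traces, let
\[
\val(S)=\set{\val(t)\mid t\in S}\qquad\text{and}\qquad\fam(S)=\set{\val(t)\mid t\in S\text{ is marked}}.
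\]
We call $T$ \emph{balanced} if it is nonempty and every value in $\val(T)$ is taken by both a marked and an unmarked trace of $T$.

Write $\s_\pi$ for $\X\p_\pi$. This formula holds at position $n$ exactly if $n$ is in the value of the trace assigned to $\pi$. So $\G(\s_\pi\leftrightarrow\s_{\pi'})$, abbreviated $\pi\approx\pi'$, expresses equality of values.

For the moment we allow quantifiers below Boolean connectives, and we use quantifiers $\exists^+X$ and $\forall^+X$ that range over the \emph{nonempty} subsets of the world. A nonempty $T$ is balanced if and only if it satisfies
\[
\beta\ =\ \forall\pi\in X_d.\,\exists\pi'\in X_d.\ \pi\approx\pi'\wedge(\p_\pi\leftrightarrow\neg\p_{\pi'}).
\]
Basic formulas are translated by the map $\hyp$ that commutes with $\neg$ and $\vee$ and satisfies
\begin{align*}
\hyp(x=0)&=\s_{\pi_x},\\
\hyp(y=x+1)&=\F(\s_{\pi_x}\wedge\X\s_{\pi_y}),\\
\hyp(x<y)&=\F(\s_{\pi_x}\wedge\X\F\s_{\pi_y}),\\
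\hyp(x\in A)&=\F(\s_{\pi_x}\wedge\s_{\pi_A}),\\
\hyp(A\in\calY)&=\exists\pi\in X_\calY.\ \p_\pi\wedge\pi\approx\pi_A,\\
\hyp(\exists x.\,\chi)&=\exists\pi_x\in X_d.\ \big(\neg\s_{\pi_x}\U(\s_{\pi_x}\wedge\X\G\neg\s_{\pi_x})\big)\wedge\hyp(\chi),\\
\hyp(\exists A.\,\chi)&=\exists\pi_A\in X_d.\ \hyp(\chi),\\
\hyp(\exists\calY.\,\chi)&=\exists^+X_\calY.\ \hyp(\chi).
\end{align*}
The until formula states that the value of $\pi_x$ is a singleton.

\begin{lem}\label{lem:hyp}
Let $T$ be balanced and let $\chi$ be a basic sentence. Then $T\models\hyp(\chi)$ if and only if $\val(T)\models\chi$.
\end{lem}

\begin{proof}
Let $D=\val(T)$. A trace $t\in T$ \emph{represents} the set $\val(t)$, and also the number $n$ if $\val(t)=\set{n}$. A nonempty $S\subseteq W$ represents the family $\fam(S)\cap D$. We show by induction on basic formulas $\chi$ that $\hyp(\chi)$ holds under an assignment of representatives if and only if $\chi$ holds in $D$ for the objects represented.

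For the atoms this follows from the meaning of $\s_\pi$ and $\approx$. In the case $A\in\calY$, note that the value of $\pi_A$ lies in $D$, so intersecting with $D$ has no effect. The Boolean cases are immediate.

For the quantifiers, we need that every object in the range of a variable has a representative. For numbers and sets this is the definition of $D$. For a family $\calA\subseteq D$, take
\[
S_\calA=\set{t\in W\mid t\text{ is marked if and only if }\val(t)\in\calA}.
\]
As $T\subseteq W$ is balanced, $S_\calA$ contains a trace of value $A$ for every $A\in D$. Hence $S_\calA$ is nonempty and $\fam(S_\calA)=\calA$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Given a sentence $\phi$ of third-order arithmetic, form
\[
\beta\wedge\hyp(\alpha\wedge\phi^\circ).
\]
We turn this into a $\so$ sentence $\phi^*$ in three steps.
\begin{enumerate}
\item Rename the bound variables apart and pull all quantifiers to the front. No quantifier lies below a temporal operator, and the classical prenex rules are sound for quantifiers with nonempty ranges. If $T\neq\emptyset$, all ranges are nonempty, because $X_d$ and every $X_\calY$ denote nonempty sets. The rules keep nested quantifiers in order, so each quantifier over the elements of $X_\calY$ stays in the scope of the one binding $X_\calY$.
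\item Replace $\exists^+X$ by $\exists X.\,\exists\pi\in X$ and $\forall^+X$ by $\forall X.\,\forall\pi\in X$, each time with a fresh $\pi$. This preserves the meaning.
\item Put $\exists\pi\in X_d$ in front, again with a fresh $\pi$. This rules out $T=\emptyset$ and changes nothing else.
\end{enumerate}
The sentence $\phi^*$ is $X_a$-free, mentions only $\p$, and is computed in polynomial time. By Lemmas~\ref{lem:hyp}, \ref{lem:full}, and~\ref{lem:basic}, under either semantics,
\begin{equation}\label{eq:main}
T\models\phi^*\quad\Longleftrightarrow\quad T\text{ is balanced, }\ \val(T)=2^\nats,\ \text{ and }\phi\text{ is true.}
\end{equation}
Let $\tsys_2$ have two vertices, both initial, with labels $\emptyset$ and $\set{\p}$ and with all four edges. Then $\traces(\tsys_2)=(2^{\set{\p}})^\omega$ is balanced and takes every value. Therefore
\[
\phi\text{ is true}\ \Rightarrow\ \tsys_2\models\phi^*\ \Rightarrow\ \phi^*\text{ is finite-state satisfiable}\ \Rightarrow\ \phi^*\text{ is satisfiable}\ \Rightarrow\ \phi\text{ is true}.
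\]
So the four statements are equivalent.
\end{proof}

\begin{rem}
For any true $\phi$, \eqref{eq:main} shows that $\phi^*$ is satisfiable and that all its models have the cardinality of the continuum. So the cardinality theorem of~\cite[Section~3]{FRZ26} is a by-product.
\end{rem}

\subsection{Upper Bounds}

Let $\ap=\set{\p^0,\ldots,\p^{k-1}}$ and code a trace $t$ by the set $\set{kj+i\mid\p^i\in t(j)}$. This is a bijection from traces to subsets of $\nats$, and so it induces a bijection from sets of traces to families. It remains to write down the semantics.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Let $\phi$ be a $\so$ sentence with quantifier-free part $\psi$. Take a set variable $A_\pi$ for each trace variable $\pi$ and a family variable $\calY_X$ for each second-order variable $X$. We write $\calY_a$ and $\calY_d$ for those of $X_a$ and $X_d$. For each subformula $\vartheta$ of $\psi$, take a set variable $B_\vartheta$, and define $c_\vartheta(j)$ as follows:
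\[
\begin{array}{l@{\qquad}l}
\vartheta & c_\vartheta(j)\\ \midrule
\p^i_\pi & kj+i\in A_\pi\\
\neg\eta & j\notin B_\eta\\
\eta\vee\zeta & j\in B_\eta\vee j\in B_\zeta\\
\X\eta & j+1\in B_\eta\\
\eta\U\zeta & \exists j'\ge j.\ \big(j'\in B_\zeta\wedge\forall j''.\,(j\le j''<j'\rightarrow j''\in B_\eta)\big).
\end{array}
\]
By induction on $\vartheta$, the conditions $\forall j.\,(j\in B_\vartheta\leftrightarrow c_\vartheta(j))$ have exactly one solution, in which $B_\vartheta$ is the set of positions where $\vartheta$ holds on the coded traces. Hence $\psi$ is expressed by
\[
\exists(B_\vartheta)_\vartheta.\ \ 0\in B_\psi\wedge\bigwedge\nolimits_\vartheta\forall j.\,\big(j\in B_\vartheta\leftrightarrow c_\vartheta(j)\big).
\]
Put the quantifier prefix of $\phi$ in front of this formula. For $Q\in\set{\exists,\forall}$, read $Q\pi\in X$ as the bounded quantifier $QA_\pi\in\calY_X$. Read $QX$ as $Q\calY_X$ under standard semantics, and as the bounded quantifier $Q\calY_X\subseteq\calY_d$ under closed-world semantics. Call the result $\ar(\phi)$. Since the coding is bijective,
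\[
\mu(\calY_d)\ =\ \exists\calY_a.\ (\forall A.\ A\in\calY_a)\wedge\ar(\phi)
\]
holds if and only if $\calY_d$ codes a model of $\phi$. Thus $\phi$ is satisfiable if and only if $\exists\calY_d.\,\mu(\calY_d)$ is true.

For the other two problems, describe a system with vertices $0,\ldots,n-1$ by $n$ and three sets $E,I,L$. There is an edge from $u$ to $v$ if $nu+v\in E$, the vertex $u$ is initial if $u\in I$, and $\p^i\in\lambda(u)$ if $ku+i\in L$. Let $\tr(A)$ be the formula
\begin{align*}
\exists P.\,\forall j.\ &(\exists u<n.\ nj+u\in P)\ \wedge\ \forall u,v<n.\ \Big[\big(nj+u\in P\wedge n(j+1)+v\in P\big)\rightarrow{}\\
&\qquad\big((j=0\rightarrow u\in I)\ \wedge\ nu+v\in E\ \wedge\ \forall i<k.\,(kj+i\in A\leftrightarrow ku+i\in L)\big)\Big].
\end{align*}
It says that $A$ codes a trace of the system. Indeed, a path $\rho$ from an initial vertex with this trace gives the witness $P=\set{nj+\rho(j)\mid j\in\nats}$. Conversely, a witness $P$ gives such a path by letting $\rho(j)$ be the least $u<n$ with $nj+u\in P$. Now consider the sentence
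\[
\exists n,E,I,L,\calY_d.\ \ \delta\ \wedge\ \forall A.\,\big(A\in\calY_d\leftrightarrow\tr(A)\big)\ \wedge\ \mu(\calY_d).
\]
With $\delta=(n>0\wedge\forall u<n.\,\exists v<n.\ nu+v\in E)$, it is true if and only if $\phi$ is finite-state satisfiable. For model-checking, let $\delta$ instead state the value of $n$ and list the elements of $E$, $I$, and $L$ for the given $\tsys$. Then the sentence is true if and only if $\tsys\models\phi$.

All numerals involved are polynomially bounded, so they can be written as $1+\cdots+1$. Hence the three sentences are computable in polynomial time.
\end{proof}

\section{\texorpdfstring{$\somm$}{Second-order HyperLTL with Minimal and Maximal Sets}}\label{sec:mm}

In the logic $\somm$ of~\cite{BFFM23,FRZ26}, every second-order quantifier carries a formula $\gamma$ as a guard. The quantifier $Q(X,\curlyvee,\gamma)$ ranges over the inclusion-minimal subsets of the world that satisfy $\gamma$, and $Q(X,\curlywedge,\gamma)$ ranges over the inclusion-maximal ones. The work in~\cite[Section~6]{FRZ26} goes into the following lower bounds; the matching upper bounds are inherited there from $\so$.

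\begin{thm}\label{thm:mm}
All lower bounds of Theorem~\ref{thm:main} hold for the fragment of $\somm$ that uses only $\curlyvee$, and for the fragment that uses only $\curlywedge$. In each case, one fixed guard without second-order quantifiers suffices.
\end{thm}

\begin{proof}
In Section~\ref{sec:lower}, replace $Q^+X$ throughout by $Q(X,\curlyvee,\gamma_\curlyvee)$, or throughout by $Q(X,\curlywedge,\gamma_\curlywedge)$, where
\[
\gamma_\curlyvee=\forall\pi\in X_d.\,\exists\pi'\in X.\ \pi\approx\pi',\qquad
\gamma_\curlywedge=\forall\pi\in X.\,\forall\pi'\in X.\ \pi\approx\pi'\rightarrow(\p_\pi\leftrightarrow\p_{\pi'}),
\]
and omit Step~2. The range of either new quantifier depends only on $T$ and $W$. The proof used just two further properties of this range:
\begin{enumerate}
\item[(a)] If $T\ne\emptyset$, the range is nonempty and consists of nonempty sets.
\item[(b)] If $T$ is balanced, every $\calA\subseteq\val(T)$ equals $\fam(S)$ for some $S$ in the range.
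\end{enumerate}
The minimal sets for $\gamma_\curlyvee$ are obtained by picking, for each $A\in\val(T)$, one trace of $W$ with value $A$. The maximal sets for $\gamma_\curlywedge$ are obtained by picking, for each $A\in\val(W)$, either all marked or all unmarked traces of $W$ with value $A$, where the class picked must be nonempty. This gives (a).

If $T$ is balanced, then so is $W$, and hence $S_\calA$ is one of the maximal sets. Keeping one trace of $S_\calA$ for each value in $\val(T)$ yields a minimal set $S$ with $\fam(S)=\calA$. This gives (b).
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Frenkel, Regaud, and Zimmermann~\cite{FRZ26}, which extends~\cite{FZ25,RZ25}. Apart from the restrictions on propositions, systems, and guards, Theorems~\ref{thm:main} and~\ref{thm:mm} are theirs. We keep their correspondence between the three sorts of arithmetic and positions, traces, and sets of traces, along with their translations of $<$ and $x\in A$ and the plan of their upper bound. The sentence $\alpha$ isolates the idea behind their cardinality theorem, which is to obtain all singletons and then collect them with a set quantifier. Generating the singletons from zero and successor goes back to Finkbeiner and Zimmermann~\cite{FZ17}.

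Markers on traces are used in~\cite[Section~6]{FRZ26} to simulate the empty set. Regaud and Zimmermann~\cite{RZ24} encode membership in a family by a marker at the first position, and $\gamma_\curlywedge$ is essentially their consistency condition. Recording where each subformula holds is the expansion technique of Fortin et al.~\cite{FKTZ25}.

Formula~\eqref{eq:iter} is Dedekind's method of defining recursion by closure~\cite{Ded88}, with intervals as pairs. The definability of $+$ and $\cdot$ from order in higher-order logic is classical, and we claim no novelty for Lemma~\ref{lem:basic}. Evaluating sentences in a restricted collection of sets is in the spirit of Henkin~\cite{Hen50}. L\"uck~\cite{Lue20} proved the analogous complexity theorem for LTL with team semantics and Boolean negation. He too defines the set of all traces in order to pass from model-checking to satisfiability, and to our recollection his reduction also begins by eliminating $+$ and $\cdot$.

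More recently, Mittal~\cite{Mit26} encoded second-order arithmetic in the topologically closed models of depth-one $\hyltl$, and Finkbeiner, Frenkel, and Rohde~\cite{FFR26} classified $\so$ model-checking on tree-shaped and acyclic systems.

\section{Conclusion}\label{sec:conc}

Over a model that contains all traces, $\so$ directly expresses third-order logic over the ordered natural numbers. That logic defines addition and multiplication, and it can itself state that no set is missing. These two facts give all lower bounds for the full logic and for its minimal and maximal fragments. The argument quantifies over arbitrary families, so it does not apply to the least fixed point fragment, whose complexity is lower~\cite{FRZ26}.

\end{document}
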